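\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bc}{{\boldsymbol c}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\fpint}{\operatorname{fp}\!\int_0^\infty}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title[The Mahler measure of $(1+x)(1+y)+z$]{A direct evaluation of the Mahler measure of $(1+x)(1+y)+z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

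\begin{abstract}
We give a short analytic proof of Brunault's theorem that $(1+x)(1+y)+z$ has Mahler measure $-2L'(E,-1)$, where $E$ is an elliptic curve of conductor $15$. The proof rests on classical identities for theta functions and the Hurwitz zeta function. It needs neither $K$-theory nor computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

To a non-zero Laurent polynomial $A$ in $n$ variables one attaches its logarithmic Mahler measure
\begin{equation*}
m(A)=\int_{[0,1]^n}\log|A(e(t_1),\ldots,e(t_n))|\,dt_1\cdots dt_n,\qquad e(t)=e^{2\pi it}.
\end{equation*}
For many integer polynomials, this number is known or expected to be a special value of an $L$-function. Consider the elliptic curve of conductor $15$
\begin{equation*}
E:(1+x)(1+y)\Bigl(1+\frac1x\Bigr)\Bigl(1+\frac1y\Bigr)=1.
\end{equation*}
Its $L$-function is that of the unique newform of weight $2$ on $\Gamma_0(15)$,
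\begin{equation*}
f(\tau)=\eta(\tau)\eta(3\tau)\eta(5\tau)\eta(15\tau)=q-q^2-q^3-q^4+O(q^5)\qquad(q=e(\tau)).
\end{equation*}
Rogers and Zudilin \cite{RZ14} showed that $m(1+x+\frac1x+y+\frac1y)=L'(E,0)$. The following three-variable companion was conjectured by Boyd and Rodriguez Villegas in 2003, and proved by Brunault \cite{Bru23} twenty years later.

\begin{thm}[Brunault]\label{thm main}
We have $m((1+x)(1+y)+z)=-2L'(E,-1)$.
\end{thm}

Brunault starts from Lal\'\i n's expression \cite{Lal15} of the left-hand side as a Goncharov regulator. He identifies $E$ with $X_1(15)$, finds by computer a relation between Lal\'\i n's cocycle and a modular class in $K_4$, and writes the cycle of integration in terms of Manin symbols. The $L$-value then comes from the main theorem of Brunault and Zudilin \cite{BZ23}, whose proof is a long study of regularised triple iterated integrals of Eisenstein series. Hypergeometric expressions for the same Mahler measure are given in \cite{SZ20}. Trieu \cite{Tri26} treats other polynomials of this kind, up to rational factors and assuming Beilinson's conjecture.

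In this article we prove Theorem \ref{thm main} without using any of these results. In Section \ref{sec param}, an area-preserving substitution turns the Mahler measure into an integral with no dilogarithm in it, which we parametrise by theta functions. Section \ref{sec Eis} establishes two identities for Eisenstein series. In Section \ref{sec path} we show that the Mahler measure equals $\frac{5}{2\pi^2}\bigl(T(\frac8{15})-T(\frac2{15})\bigr)$ for one explicit function $T$ of a real variable. It is therefore enough to know the derivative of $T$. We compute it in Section \ref{sec final}, and conclude by comparing four Fourier coefficients by hand.

Several ideas are borrowed. The parametrisation is the one in \cite{Bru23}, and our choice of units and paths was guided by the class $\xi_1(1,4)$ and the Manin symbols found there. The plan of differentiating with respect to an elliptic parameter, applying a Borisov--Gunnells relation \cite{BG03}, and then using the Rogers--Zudilin method is due to Brunault and Zudilin \cite{BZ23}. The simplification comes from the reduction to $T$, whose derivative takes a single integration by parts, and from carrying out the Rogers--Zudilin step with Parseval's formula, which handles all constant terms at once.

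\section{The modular parametrisation}\label{sec param}

We write $\mu=m((1+x)(1+y)+z)$ throughout. The substitution in the next proof is in the spirit of that of Beukers, Kolk and Calabi \cite{BKC93}.

\begin{pro}\label{pro real}
We have $\displaystyle \pi^2\mu=4\int_{-\infty}^\infty\arsinh(e^w/2)\arsinh(e^{-w}/2)\,dw$.
\end{pro}

\begin{proof}
By Jensen's formula, $\mu$ is the mean of $\log^+|(1+x)(1+y)|$ on the torus. Since $\log|(1+x)(1+y)|$ has mean zero, we get
\begin{equation*}
\pi^2\mu=4\int_0^{\pi/2}\!\!\int_0^{\pi/2}\log^+\frac1{4\sin\alpha\sin\beta}\,d\alpha\,d\beta.
\end{equation*}
Put $\sinh u=\tan\alpha\cos\beta$ and $\sinh v=\tan\beta\cos\alpha$. With $\rho=\sin\alpha\sin\beta$, we have $\sinh u\sinh v=\rho$ and $\cosh u\cos\alpha=\cosh v\cos\beta=\sqrt{1-\rho^2}$. The open square is mapped bijectively onto $\{u,v>0:\sinh u\sinh v<1\}$, with inverse $\sin\alpha=\tanh u\cosh v$, $\sin\beta=\tanh v\cosh u$. Area is preserved, because
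\begin{equation*}
d(\sinh u)\wedge d(\sinh v)=\frac{1-\rho^2}{\cos\alpha\cos\beta}\,d\alpha\wedge d\beta=\cosh u\cosh v\;d\alpha\wedge d\beta.
\end{equation*}
Hence $\pi^2\mu/4$ is the integral of $\log^+\frac1{4\sinh u\sinh v}$ over $u,v>0$. This is the volume of the solid $\{(u,v,w):0<2\sinh u<e^w,\ 0<2\sinh v<e^{-w}\}$. Slicing it at fixed $w$ gives the result.
\end{proof}

For $|q|<1$, consider the theta function
\begin{equation*}
\theta(z)=\sin(\pi z)\prod_{n\ge1}\frac{(1-q^ne(z))(1-q^ne(-z))}{(1-q^n)^2},
\end{equation*}
and put $\theta_k=\theta(k/15)=\theta_{15-k}$. For $1\le k\le14$, the function $\theta_k$ has no zero in the disc $|q|<1$ and is positive on $(-1,1)$. Let $\lambda_k$ be its holomorphic logarithm which is real on $(-1,1)$. We define
\begin{align*}
U&=\lambda_4-\lambda_1,& P&=\lambda_1+\lambda_4-2\lambda_5,& R&=\lambda_3-\lambda_6,\\
V&=\lambda_2-\lambda_7,& Q&=\lambda_2+\lambda_7-2\lambda_5,& w&=R+\tfrac12(P-Q).
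\end{align*}

\begin{pro}\label{pro param}
If $q_+,q_-\in(-1,1)$ satisfy $w(q_+)=-W$ and $w(q_-)=W$, then
\begin{equation*}
4\int_{-W}^W\arsinh(e^w/2)\arsinh(e^{-w}/2)\,dw=\frac52\int_{q_+}^{q_-}\bigl(U^2\,dP+V^2\,dQ\bigr).
\end{equation*}
\end{pro}

\begin{proof}
With $[a,b]=\theta_{b+a}\theta_{b-a}$, Weierstrass's three-term identity \cite[\S20.53]{WW27} reads
\begin{equation*}
[a,c][b,d]=[a,b][c,d]+[a,d][b,c].
\end{equation*}
Here are six instances, with common factors removed, and their translations.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
(a,b,c,d)&&\\ \hline
(1,2,3,7)&\theta_6(\theta_2\theta_4-\theta_1\theta_7)=\theta_1\theta_3\theta_4&2\sinh\frac{U+V}2=e^{w}\\
(1,2,4,6)&\theta_3(\theta_4\theta_7-\theta_1\theta_2)=\theta_2\theta_6\theta_7&2\sinh\frac{U-V}2=e^{-w}\\
(1,2,3,5)&\theta_2\theta_3\theta_7(\theta_4-\theta_1)=\theta_1\theta_4\theta_5\theta_6&2\sinh\frac U2=e^{P/2-Q-R}\\
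(0,1,4,5)&\theta_6(\theta_4^3-\theta_1^3)=\theta_3\theta_5^3&2\sinh\frac{3U}2=e^{R-3P/2}\\
(2,4,5,6)&\theta_1\theta_4\theta_6(\theta_2+\theta_7)=\theta_2\theta_3\theta_5\theta_7&2\cosh\frac V2=e^{Q/2-P+R}\\
(0,2,5,7)&\theta_3(\theta_2^3+\theta_7^3)=\theta_5^3\theta_6&2\cosh\frac{3V}2=e^{-R-3Q/2}
\end{array}
\end{equation*}
Let $q$ be real. By the first two rows, $U$ is a positive even function of $w$, $V$ is an odd function of $w$, and $4\arsinh(e^w/2)\arsinh(e^{-w}/2)=U^2-V^2$. The other rows give $2w=5P+h(U)$ and $-2w=5Q+k(V)$, where
\begin{equation*}
h(U)=\log\bigl(16\sinh\tfrac U2\,\sinh^3\tfrac{3U}2\bigr),\qquad k(V)=\log\bigl(16\cosh\tfrac V2\,\cosh^3\tfrac{3V}2\bigr).
\end{equation*}
Therefore
\begin{equation*}
2(U^2-V^2)\,dw=5(U^2\,dP+V^2\,dQ)+U^2h'(U)\,dU+V^2k'(V)\,dV.
\end{equation*}
The last two terms integrate to zero, since $U(q_-)=U(q_+)$, $V(q_-)=-V(q_+)$ and $k'$ is odd.
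\end{proof}

The first two rows of the table amount to Brunault's parametrisation $x=-e^{U+V}$, $y=-e^{U-V}$ of $E$.

\section{Eisenstein series with real parameters}\label{sec Eis}

Let $\tau$ lie in the upper half-plane, and let $B_k$ be the Bernoulli polynomials. A sum over $n\equiv a$ runs over the \emph{positive} real numbers $n\in a+\Z$. For $\ba=(a_1,a_2)\in(0,1)^2$, $k\ge1$ and $u,v\in\R\setminus\Z$, define
\begin{align*}
\ell_\ba(\tau)&=\pi iB_2(a_1)\tau+2\pi iB_1(a_1)B_1(a_2)-\sum_\pm\sum_{m\ge1}\sum_{n\equiv\pm a_1}\frac{e(mn\tau\pm ma_2)}m,\\
E^{(k)}_\ba(\tau)&=-\frac{B_k(a_1)}k+\sum_\pm(\pm1)^k\sum_{m\ge1}\sum_{n\equiv\pm a_1}n^{k-1}e(mn\tau\pm ma_2),\\
G_{u,v}(\tau)&=\sum_{m\equiv u,\ n\equiv v}e(mn\tau)-\sum_{m\equiv-u,\ n\equiv-v}e(mn\tau).
\end{align*}
We also regard these as functions of $y>0$, by setting $\tau=iy$. Termwise differentiation gives
\begin{equation}\label{eq der}
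\partial_{a_2}\ell_\ba=-2\pi iE^{(1)}_\ba,\qquad\partial_y\ell_\ba=2\pi E^{(2)}_\ba.
\end{equation}
Our first identity is a relation of Borisov--Gunnells type; compare \cite{BG03,BZ23}.

\begin{lem}\label{lem BG}
If $\ba$, $\bb$ and $\bc=\ba+\bb$ lie in $(0,1)^2$, then
\begin{equation*}
E^{(1)}_\ba E^{(2)}_\bb+E^{(1)}_\bb E^{(2)}_\ba-\bigl(E^{(1)}_\ba+E^{(1)}_\bb\bigr)E^{(2)}_\bc=\tfrac12\bigl(E^{(3)}_\ba+E^{(3)}_\bb+2E^{(3)}_\bc\bigr).
\end{equation*}
\end{lem}

\begin{proof}
Consider the Kronecker series, with its expansion at $z=0$,
\begin{equation*}
J_\ba(z)=\sum_{m\in\Z}e(ma_2)\frac{e^{a_1(z+2\pi im\tau)}}{e^{z+2\pi im\tau}-1}=\frac1z-\sum_{k\ge1}E^{(k)}_\ba\frac{z^{k-1}}{(k-1)!}.
\end{equation*}
It is meromorphic on $\C$, with poles only on $2\pi i(\Z+\tau\Z)$. Translation by $2\pi i$ and $2\pi i\tau$ multiplies it by $e(a_1)$ and $e(-a_2)$ respectively. The function $J_\ba J_\bb+J_\bc'+(E^{(1)}_\ba+E^{(1)}_\bb)J_\bc$ has the multipliers of $J_\bc$ and no pole at $0$. It is thus entire and bounded, and it vanishes because $e(c_1)\ne1$. Its coefficient of $z$ gives the lemma.
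\end{proof}

Call a smooth function $\phi$ on $(0,\infty)$ \emph{admissible} if, at each of the ends $0$ and $\infty$, it is a Laurent polynomial in $y$ plus a rapidly decreasing function. As in \cite{Zag06}, its Mellin transform $\phi^*(s)$ is the sum of the meromorphic continuations of $\int_0^1\phi\,y^{s-1}dy$ and $\int_1^\infty\phi\,y^{s-1}dy$. It is zero when $\phi$ is a Laurent polynomial. The \emph{finite part} $\fpint\phi\,dy$ is the constant term of $\int_\varepsilon^{1/\varepsilon}\phi\,dy$, expanded in powers of $\varepsilon$ and $\log\varepsilon$ as $\varepsilon\to0$. It is also the constant term in the Laurent expansion of $\phi^*$ at $s=1$.

\begin{lem}\label{lem Parseval}
Let $\phi,\psi$ be admissible. Assume that, up to rapidly decreasing errors, $\phi=c/y$ and $\psi=c'/y^3$ at $0$, while $\phi$ is a polynomial of degree at most $1$ and $\psi$ is a constant $d$ at $\infty$. Put $M(s)=\phi^*(s)\psi^*(1-s)$. Then
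\begin{equation*}
\fpint\phi\psi\,dy=\frac1{2\pi i}\int_{\re s=-3}M(s)\,ds+\Res_{s=1}M(s).
\end{equation*}
\end{lem}

\begin{proof}
On $\re s=-3$, the functions $\phi^*(s)$ and $\psi^*(1-s)$ are given by the convergent Mellin integrals of $\phi-c/y$ and $\psi-d$. By Parseval's formula, the first term on the right is $\int_0^\infty(\phi-c/y)(\psi-d)\,dy$. At $s=1$ these two functions have polar parts $c/(s-1)$ and $d/(s-1)$, so the residue is $\fpint(c\psi/y+d\cdot\phi)\,dy$. We conclude using $\fpint dy/y=0$.
\end{proof}

Let us compute the Mellin transforms of our series. For $0<a<1$, put $\zeta_\pm(s,a)=\zeta(s,a)\pm\zeta(s,1-a)$, where $\zeta(s,a)$ is the Hurwitz zeta function. Hurwitz's formula \cite[\S13.15]{WW27} can be written
\begin{equation*}
\sum_{m\ge1}\frac{e(\pm ma)}{m^s}=\frac{(2\pi)^s}{4\Gamma(s)}\Bigl(\frac{\zeta_+(1-s,a)}{\cos(\pi s/2)}\pm i\,\frac{\zeta_-(1-s,a)}{\sin(\pi s/2)}\Bigr).
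\end{equation*}
Integrating the exponential series term by term in a right half-plane and continuing, we obtain
\begin{align}
\ell_\ba^*(s)&=\frac\pi{2s}\Bigl(\frac{\zeta_+(s,a_1)\zeta_+(-s,a_2)}{\sin(\pi s/2)}-i\,\frac{\zeta_-(s,a_1)\zeta_-(-s,a_2)}{\cos(\pi s/2)}\Bigr),\label{eq M1}\\
\bigl(E^{(3)}_\bb\bigr)^*(1-s)&=\frac14\Bigl(\frac{\zeta_-(-1-s,b_1)\zeta_+(s,b_2)}{\sin(\pi s/2)}+i\,\frac{\zeta_+(-1-s,b_1)\zeta_-(s,b_2)}{\cos(\pi s/2)}\Bigr),\label{eq M2}\\
G_{u,\pm v}^*(s)&=\frac{\Gamma(s)}{2(2\pi)^s}\bigl(\zeta_-(s,u)\zeta_+(s,v)\pm\zeta_+(s,u)\zeta_-(s,v)\bigr),\label{eq M3}
\end{align}
where $0<u,v<1$. In \eqref{eq M1} and \eqref{eq M2}, the two summands come from the real and imaginary parts of the function.

Recall that $\zeta_-$ is entire, that $\zeta_+$ has only a simple pole at $1$, with residue $2$, and that $\zeta(1-k,a)=-B_k(a)/k$. In particular $\zeta_+$ vanishes at $0,-2,\ldots$ and $\zeta_-$ at $-1,-3,\ldots$ So the only possible poles of $\ell_\ba^*$, $(E^{(3)}_\bb)^*$ and $G_{u,v}^*$ are simple ones, at $\{1,0,-1\}$, $\{3,0\}$ and $\{1\}$ respectively. The residues of $\ell_\ba^*$ are $-\pi B_2(a_2)$, $-2\pi iB_1(a_1)B_1(a_2)$ and $\pi B_2(a_1)$, and that of $(E^{(3)}_\bb)^*$ at $0$ is $B_3(b_1)/3$. Now shift the line to the left in the Mellin inversion formula for each exponential series. The residues at $0$ and $-1$ cancel the polynomial terms in the definitions, and we find, as $y\to0$ and for every $N$,
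\begin{equation}\label{eq zero}
\ell_\ba=-\frac{\pi B_2(a_2)}y+O(y^N),\quad E^{(3)}_\bb=\frac{\mathrm{const}}{y^3}+O(y^N),\quad G_{u,v}=\frac{\mathrm{const}}y+O(y^N).
\end{equation}
The three functions are thus admissible. Their transforms, and the derivatives of these in the parameters, decay exponentially in vertical strips, locally uniformly in the parameters. Hence \eqref{eq zero}, like the expansions at $\infty$, is locally uniform and can be differentiated in $y$ and in the parameters. This justifies differentiating under the finite part integrals below.

Our second identity is a form of the Rogers--Zudilin transformation \cite{RZ14,BZ23}; see also \cite{DNS15} for its interpretation through products of $L$-functions. It involves the following function, which is symmetric in $\ba$ and $\bb$:
\begin{equation*}
\Phi(\ba,\bb)=\fpint\bigl(G_{a_1,b_2}G_{b_1,-a_2}+G_{a_1,-b_2}G_{b_1,a_2}\bigr)\frac{dy}{y^2}.
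\end{equation*}

\begin{lem}\label{lem RZ}
For $\ba,\bb\in(0,1)^2$, we have $\displaystyle\partial_{a_2}\Phi(\ba,\bb)=-4\pi\im\,\fpint\ell_\ba E^{(3)}_\bb\,dy$.
\end{lem}

\begin{proof}
Put
\begin{align*}
Z(s)={}&\zeta_+(s,a_1)\zeta_+(-s,a_2)\zeta_+(-1-s,b_1)\zeta_-(s,b_2)\\
&-\zeta_-(s,a_1)\zeta_-(-s,a_2)\zeta_-(-1-s,b_1)\zeta_+(s,b_2).
\end{align*}
To compute $\im\,\fpint\ell_\ba E^{(3)}_\bb dy$, apply Lemma \ref{lem Parseval} to the pairs $(\re\ell_\ba,\im E^{(3)}_\bb)$ and $(\im\ell_\ba,\re E^{(3)}_\bb)$. By \eqref{eq M1} and \eqref{eq M2}, the two functions $M$ add up to $\pi Z(s)/(4s\sin\pi s)$.

To compute $\partial_{a_2}\Phi$, apply the same lemma to the pairs $(G_{a_1,\pm b_2},\,y^{-2}\partial_{a_2}G_{b_1,\mp a_2})$. By \eqref{eq M3} and the formula $\partial_a\zeta_\pm(-1-s,a)=(1+s)\zeta_\mp(-s,a)$, the two functions $M$ now add up to
\begin{equation*}
-\pi(1+s)\Gamma(s)\Gamma(-1-s)Z(s)=-\frac{\pi^2Z(s)}{s\sin\pi s}.
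\end{equation*}
This is $-4\pi$ times the first sum.
\end{proof}

\section{The integration paths}\label{sec path}

From now on we take, for $0<t<\frac23$,
\begin{equation*}
\ba=\bigl(\tfrac1{15},t\bigr),\qquad\bb=\bigl(\tfrac4{15},\tfrac23-t\bigr),\qquad\bc=\ba+\bb=\bigl(\tfrac13,\tfrac23\bigr),
\end{equation*}
and we define
\begin{equation*}
U_t=\ell_\bb-\ell_\ba,\qquad P_t=\ell_\ba+\ell_\bb-2\ell_\bc,\qquad T(t)=\re\,\fpint U_t^2\,\partial_yP_t\,dy.
\end{equation*}
The point is that both forms $U^2dP$ and $V^2dQ$ belong to this family, once the segment $(-1,1)$ is replaced by suitable paths in the disc.

To see this, recall the Siegel units, given for non-zero $\bu\in(\Q/\Z)^2$, $0\le u_1<1$, by
\begin{equation*}
g_\bu(\tau)=e\bigl(\tfrac12B_2(u_1)\tau\bigr)\prod_{n\ge0}\bigl(1-e((n+u_1)\tau+u_2)\bigr)\prod_{n\ge1}\bigl(1-e((n-u_1)\tau-u_2)\bigr).
\end{equation*}
They satisfy $|g_\bu(\gamma\tau)|=|g_{\bu\gamma}(\tau)|$ for $\gamma\in\SL_2(\Z)$ \cite[Chapter 2, \S1]{KL81}. We have $\re\ell_\bu=\log|g_\bu|$ and $|\theta_j/\theta_k|=|g_{(0,j/15)}/g_{(0,k/15)}|$. Let $\gamma$ be one of the matrices
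\begin{equation*}
\gamma_+=\begin{pmatrix}0&-1\\1&2\end{pmatrix},\qquad\gamma_-=\begin{pmatrix}1&0\\2&1\end{pmatrix},
\end{equation*}
and let $(c,d)$ be its bottom row. A holomorphic function is determined by its real part up to an imaginary constant. So at $q=e(\gamma\tau)$, with indices reduced modulo $1$, we have
\begin{equation}\label{eq transf}
\lambda_j-\lambda_k=\ell_{(jc,jd)/15}(\tau)-\ell_{(kc,kd)/15}(\tau)+\text{an imaginary constant}.
\end{equation}
Using $\lambda_7=\lambda_8$ and $\lambda_5=\lambda_{10}$, we deduce that, up to imaginary constants,
\begin{equation}\label{eq family}
\begin{aligned}
(U,P)&=(U_{2/15},P_{2/15})(\tau)&&\text{at }q=e(\gamma_+\tau),\\
(V,Q)&=(U_{8/15},P_{8/15})(\tau)&&\text{at }q=e(\gamma_-\tau).
\end{aligned}
\end{equation}

\begin{pro}\label{pro T}
We have $\pi^2\mu=\frac52\bigl(T(\frac8{15})-T(\frac2{15})\bigr)$.
\end{pro}

\begin{proof}
Near $q=\pm1$ we use the coordinate $\tau$ given by $q=e(\gamma_\pm\tau)$, with $\im\tau\to\infty$. The ends of the segment $(-1,1)$ become the vertical half-lines $\re\tau=-2$ and $\re\tau=-\frac12$ respectively. The path $C_\pm:q=e(\gamma_\pm(iy))$, $0<y<\infty$, runs from $\mp1$ to $\pm1$. Both its ends are vertical half-lines too, since $\gamma_+(iy)+1=\gamma_-(-1+i/y)$ and $\gamma_-(iy)=\gamma_+(-4+i/y)$.

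By \eqref{eq transf}, each of $U,V,P,Q,w$ has the form $i\alpha\tau+i\beta$ with $\alpha,\beta\in\R$, up to an error which is exponentially small together with its derivative. On the segment these functions are real, so they are real multiples of $Y=\frac{2\pi}{15}\im\tau$ up to such errors. The values $B_2(\frac k{15})=\frac16-\frac{k(15-k)}{225}$ give, to this accuracy,
\begin{equation*}
(U,V,w)=(Y,\mp Y,\mp Y)\qquad(q\to\pm1).
\end{equation*}
We may therefore choose real points $q_\pm\to\pm1$ with $w(q_\pm)=\mp W$, as $W\to\infty$. There are real numbers $r_\pm$ such that $d(P-r_\pm U)/d\tau$ is exponentially small near $\pm1$, and then $U(q_\pm)=W$ and $P(q_\pm)=r_\pm W$ up to exponentially small errors.

Let $\kappa\in\R$ be the constant for which $U+i\kappa=U_{2/15}$ in \eqref{eq family}, and let $I$ be a primitive of $(U+i\kappa)^2dP$ on the disc. Near $\pm1$, the function
\begin{equation*}
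I-\frac{r_\pm}3(U+i\kappa)^3
\end{equation*}
has an exponentially small derivative in every vertical strip. It thus tends to the same limit $I_\pm$ along all vertical half-lines. We compute $\re(I_+-I_-)$ in two ways.

Along $C_+$, the constant term of $(U+i\kappa)^3=U_{2/15}^3$ is imaginary at $y=\infty$ by the definition of $\ell_\ba$, and is zero at $y=0$ by \eqref{eq zero}. Hence $\re(I_+-I_-)=T(\frac2{15})$. Along the segment, we have $\re\,dI=(U^2-\kappa^2)\,dP$ and $\re\,(U+i\kappa)^3=U^3-3\kappa^2U$. The terms in $\kappa^2$ cancel in the limit, and we get
\begin{equation*}
\int_{q_+}^{q_-}U^2\,dP=\frac{r_--r_+}3\,W^3-T\bigl(\tfrac2{15}\bigr)+o(1).
\end{equation*}
The same argument applies to $(V,Q)$ and the path $C_-$, which runs in the opposite direction. It gives
\begin{equation*}
\int_{q_+}^{q_-}V^2\,dQ=\mathrm{const}\cdot W^3+T\bigl(\tfrac8{15}\bigr)+o(1).
\end{equation*}
By Propositions \ref{pro real} and \ref{pro param}, the sum of these two integrals tends to $\frac25\pi^2\mu$. So the terms in $W^3$ cancel, and the result follows.
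\end{proof}

\section{Final computation}\label{sec final}

Let $D$ be the list $(\ba,\bb,\bc,\bc)$, so that $\bc$ is counted twice in sums over $D$. Put
\begin{equation*}
F_t=\sum_{\bu,\bv\in D}G_{u_1,v_2}\,G_{v_1,-u_2}.
\end{equation*}

\begin{pro}\label{pro der}
The function $\displaystyle T(t)+2\pi\fpint F_t\,\frac{dy}{y^2}$ is constant on $(0,\frac23)$.
\end{pro}

\begin{proof}
We drop the subscript $t$ from $U_t$ and $P_t$. By \eqref{eq der},
\begin{align*}
\partial_tU&=2\pi i\bigl(E^{(1)}_\bb+E^{(1)}_\ba\bigr),&\partial_yU&=2\pi\bigl(E^{(2)}_\bb-E^{(2)}_\ba\bigr),\\
\partial_tP&=2\pi i\bigl(E^{(1)}_\bb-E^{(1)}_\ba\bigr),&\partial_yP&=2\pi\bigl(E^{(2)}_\ba+E^{(2)}_\bb-2E^{(2)}_\bc\bigr).
\end{align*}
Lemma \ref{lem BG} says precisely that $\partial_tU\,\partial_yP-\partial_tP\,\partial_yU=4\pi^2i\sum_{\bv\in D}E^{(3)}_\bv$. Consequently
\begin{equation*}
\partial_t(U^2\partial_yP)=\partial_y(U^2\partial_tP)+8\pi^2i\,(\ell_\bb-\ell_\ba)\sum_{\bv\in D}E^{(3)}_\bv.
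\end{equation*}
The constant term of $U^2\partial_tP$ is zero at $y=0$, and is a product of three imaginary numbers at $y=\infty$. So the first term on the right does not contribute to $T'(t)$. Write $\Phi'(\bu,\bv)=\partial_{u_2}\Phi(\bu,\bv)$. Lemma \ref{lem RZ} and the symmetry of $\Phi$ give
\begin{equation*}
T'(t)=2\pi\sum_{\bv\in D}\bigl(\Phi'(\bb,\bv)-\Phi'(\ba,\bv)\bigr)=-\pi\frac d{dt}\sum_{\bu,\bv\in D}\Phi(\bu,\bv).
\end{equation*}
The last sum equals $2\fpint F_t\,y^{-2}dy$.
\end{proof}

It remains to identify the function $F(\tau)=F_{2/15}(15\tau)-F_{8/15}(15\tau)$.

\begin{lem}\label{lem F}
We have $F=3f$.
\end{lem}

\begin{proof}
We first show that $F\in M_2(\Gamma_0(15))$. With $q=e(\tau)$, let $K(u,v;\tau)=\frac{\theta(u+v)}{\theta(u)\theta(v)}$ be Kronecker's function. We use its classical properties \cite[\S3]{Zag91}. It is symmetric in $u,v$, odd under $(u,v)\mapsto(-u,-v)$ and $1$-periodic in $u$. It satisfies $K(u+\tau,v;\tau)=e(-v)K(u,v;\tau)$ and, for $\gamma\in\SL_2(\Z)$ with bottom row $(c,d)$,
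\begin{equation*}
K\Bigl(\frac u{c\tau+d},\frac v{c\tau+d};\gamma\tau\Bigr)=(c\tau+d)\,e\Bigl(\frac{cuv}{c\tau+d}\Bigr)K(u,v;\tau).
\end{equation*}
Finally, Kronecker's double series for $K$ states that $G_{u,v}(\tau)=\frac i2e(uv\tau)K(u\tau,v\tau;\tau)$ for $0<u,v<1$. Hence $G_{u,v}(\tau)=\frac i{2\tau}K(u,v;-1/\tau)$ for all $u,v\in\R\setminus\Z$.

In the product $\Psi(u,v;\tau)=K(u,2v;\tau)K(v,-2u;\tau)$ all the exponential factors cancel. So $\Psi$ is elliptic in $u$ and in $v$, and has weight $2$. For $n\in(\Z/15\Z)^\times$, put
\begin{equation*}
S_n(\tau)=\sum_{j,k\in(1,4,5,5)}\Psi\Bigl(\frac{nj}{15},\frac{nk}{15};\tau\Bigr).
\end{equation*}
Then $S_n|_2\gamma=S_{dn}$ for $\gamma\in\Gamma_0(15)$, and $S_n=S_{-n}=S_{4n}$. Thus $S_1+S_2$ is invariant under $\Gamma_0(15)$ in weight $2$. As $j$ runs through $(1,4,5,5)$, the points of $D$ modulo $1$ are $(j,2j)/15$ for $t=\frac2{15}$, and $(4j,2j)/15$ for $t=\frac8{15}$. Since $K(2u,v;\tau)K(2v,-u;\tau)=-\Psi(v,u;\tau)$, we obtain
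\begin{equation*}
F(\tau)=-\frac1{900\tau^2}\,(S_1+S_2)\Bigl(-\frac1{15\tau}\Bigr).
\end{equation*}
The Fricke involution normalises $\Gamma_0(15)$, so $F$ is invariant too. By its definition, $F$ is then a power series in $q$ whose coefficients grow polynomially. This implies holomorphy at every cusp \cite[Proposition 1.2.4]{DS05}.

Now put $H_{j,k}(\tau)=(G_{j/15,k/15}-G_{4j/15,4k/15})(15\tau)$. Grouping the terms of $F$ gives
\begin{equation*}
F=H_{1,2}H_{1,-2}-H_{1,8}H_{1,-8}+2H_{1,10}H_{5,-2}+2H_{5,2}H_{1,-10}.
\end{equation*}
From the definition of $G_{u,v}$ we read off the following expansions, where each bracket is correct up to $O(q^4)$:
\begin{align*}
H_{1,2}&=q^{2/15}(1+q+q^2+q^3),&H_{1,-2}&=q^{13/15}(1-q+q^2),\\
H_{1,8}&=q^{8/15}(q+q^3),&H_{1,-8}&=q^{7/15}(1+2q+q^2+q^3),\\
H_{1,10}&=q^{2/3}(1+q+2q^3),&H_{5,-2}&=-q^{1/3}(q+q^2+q^3),\\
H_{5,2}&=q^{2/3}(1),&H_{1,-10}&=q^{1/3}(1+q^2+q^3).
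\end{align*}
Modulo $q^5$, the first and fourth rows have product $q+q^3+q^4$. The second has product $q^2+2q^3+2q^4$, and the third has the opposite product. Hence $F=3(q-q^2-q^3-q^4)+O(q^5)=3f+O(q^5)$. The group $\Gamma_0(15)$ has index $24$ in $\SL_2(\Z)$, so by the valence formula a non-zero form of weight $2$ vanishes at infinity to order at most $4$. Therefore $F=3f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The function $\int_0^\infty f(iy)y^{s-1}dy=(2\pi)^{-s}\Gamma(s)L(E,s)$ is entire, and its value at $s=-1$ is $-2\pi L'(E,-1)$. Propositions \ref{pro T} and \ref{pro der} and Lemma \ref{lem F} now give
\begin{equation*}
\pi^2\mu=5\pi\int_0^\infty3f\Bigl(\frac{iy}{15}\Bigr)\frac{dy}{y^2}=\pi\int_0^\infty f(iy)\,\frac{dy}{y^2}=-2\pi^2L'(E,-1).\qedhere
\end{equation*}
\end{proof}

\end{document}
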